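\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cp}{\mathbb C^{d+1}_+}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bmo}{BMO^{-1}}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[Holomorphy of Koch-Tataru solutions]{The domain of holomorphy of Navier-Stokes flows with small data in $BMO^{-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Germain, Pavlovi\'c and Staffilani proved that the rescaled space derivatives of a Koch-Tataru solution remain in the Koch-Tataru space. We show, in every dimension $d\ge2$, that the solution with data of size $\epsilon$ is holomorphic in space and time, and remains in that space, wherever $\epsilon$ times the $L^1$ norm of the complex heat kernel is below a negative power of $|\log\epsilon|$. Real Schwartz data show that only the logarithmic factor can be improved. In particular, the half-angle of the guaranteed sector of time analyticity differs from $\pi/2$ by $\epsilon^{2/d}$, up to a logarithmic factor.
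\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the continuation to complex space and time of solutions of the incompressible Navier-Stokes system in $\R^d$, $d\ge2$,
\begin{equation}\label{ns}
\partial_tu+(u\cdot\nabla)u+\nabla\Pi=\Delta u,\qquad \nabla\cdot u=0,\qquad u(x,0)=u_0(x).
\end{equation}
The system is preserved by the scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$. Koch and Tataru \cite{KT} solved it globally for small data in the scale invariant space $\bmo$. Their solution lies in a space $X^0$, recalled in Section 2, whose norm has an $L^\infty$ part and a Carleson part. Germain, Pavlovi\'c and Staffilani \cite{GPS} proved that
\begin{equation}\label{gps}
t^{k/2}\nabla^ku\in X^0\qquad\text{for all }k\ge0,
\end{equation}
and that $u$ is analytic in space. For the $L^\infty$ part see also Miura and Sawada \cite{MS} and Guberovi\'c \cite{Gu}.

We ask how far this regularity goes. The heat flow of $u_0$ is holomorphic for all $z\in\C^d$ and $\Re\tau>0$, and its kernel at $(z,\tau)$ has $L^1$ norm
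\begin{equation}\label{defH}
\cH(z,\tau)=\Big(\frac{|\tau|}{\Re\tau}\Big)^{d/2}\exp\Big(\frac{|\Im z|^2}{4\Re\tau}\Big).
\end{equation}
We prove that if $\|u_0\|_{\bmo}\le\epsilon$, then $u$ is holomorphic, with bounds in $X^0$, in the region
$$\epsilon\,\cH(z,\tau)<|\log\epsilon|^{-C(d)}.$$
We also prove that this is false, for real Schwartz data, if the exponent $-C(d)$ is replaced by a large positive one. This is the optimal result up to the power of the logarithm, which we do not determine.

Time analyticity for \eqref{ns} goes back to Masuda \cite{Ma}, Giga \cite{Gi}, and Foias and Temam \cite{FT}. For Koch-Tataru solutions, time derivatives were estimated by Du \cite{Du}, and continuity in time was studied by Hou \cite{Ho}. The results closest to ours are those of Dong and Zhang \cite{DZ} for bounded mild solutions and of Wang, Gao and Xue \cite{WGX} for data in $L^3$. They bound $t^m\partial_t^mu$ by $C^mm!$ with an unspecified $C$, which gives a sector of unspecified aperture. We find that for small data the best such $C$ is $1+\epsilon^{4/d+o(1)}$. In the space variable, logarithmic gains in the radius of analyticity were found for Sobolev data by Herbst and Skibsted \cite{HS}, Chemin, Gallagher and Zhang \cite{CGZ}, and Li and Zhang \cite{LZ}. Our treatment of that variable is short. It combines exponential weights like theirs with the complex lines of Gruji\'c and Kukavica \cite{GK}.

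The difficulty lies in the time variable. On a ray $\Re\tau=\delta|\tau|$ with $\delta$ small, \eqref{ns} is a weakly damped Schr\"odinger equation with a quadratic derivative nonlinearity. An iteration in $L^\infty$ loses at least $\delta^{-d/2}$ in the linear estimate and again in the bilinear one. To lose this factor only once, we measure the solution in $L^2$ on balls of radius $1/\delta$, using Bourgain spaces \cite{Bo} in the dissipative form of Molinet and Ribaud \cite{MR}. There the bilinear estimate loses half a derivative. This is the obstruction behind Mizohata's condition; see Bejenaru and Tataru \cite{BT}. We recover the half derivative in two ways. The linear part of the solution comes from bounded data, so it cannot concentrate in a thin slab. The nonlinear part obeys a four-wave estimate which is better than two applications of the three-wave estimate.

For optimality we use a normal form in the spirit of Foias and Saut \cite{FS}, a sign property of the Proudman-Johnson equation \cite{PJ}, and the cross theorem of Siciak and Zahariuta \cite{Si,Za}. Singularities of complex solutions were obtained earlier, by another method, by Li and Sinai \cite{LS}.

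\subsection*{Organization of the paper}
Section 2 fixes the notation and contains the statements. Section 3 collects the harmonic analysis that we need. The main theorem and its consequences are proved in Section 4, and its optimality in Section 5.

\section{Preliminaries and statement of the results}

\subsection{Notation and function spaces}
Constants $c,C$, and those implied by $\lesssim$ and $\sim$, depend only on $d$ unless indicated otherwise. We write $\langle x\rangle=(1+|x|^2)^{1/2}$. Data are divergence free, and may be complex valued unless they are called real. As in \cite{GPS}, a norm of $\nabla^ku$ means the largest norm of a space derivative of order $k$. Set
\begin{gather*}
\|u\|_{N_C}=\sup_{x_0,R}\Big(R^{-d}\int_0^{R^2}\!\!\int_{B(x_0,R)}|u|^2\,dx\,dt\Big)^{1/2},\\
\|u\|_{X^0}=\sup_{t>0}\sqrt t\,\|u(t)\|_{L^\infty}+\|u\|_{N_C},\qquad \|f\|_{\bmo}=\|e^{t\Delta}f\|_{N_C}.
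\end{gather*}
Let $\mathbb P$ be the Leray projection and $Q=\mathbb P\nabla\cdot$. The symbol $Q(\xi)$ is homogeneous of degree one, and $Q$ maps $L^\infty$ to $\bmo$. A smooth cutoff to frequencies $|\xi|\lesssim K$ maps $\bmo$ to $L^\infty$ with norm $O(K)$. A mild solution is a solution of
$$u=e^{t\Delta}u_0-B(u,u),\qquad B(u,v)=\int_0^te^{(t-s)\Delta}Q(u\otimes v)(s)\,ds .$$
We use the following estimates from \cite{KT} and \cite{ADT}:
\begin{equation}\label{kt}
\begin{gathered}
\|e^{t\Delta}u_0\|_{X^0}+\sup_t\|e^{t\Delta}u_0\|_{\bmo}\lesssim\|u_0\|_{\bmo},\\
\|B(u,v)\|_{X^0}+\sup_t\|B(u,v)(t)\|_{\bmo}\lesssim\|u\|_{X^0}\|v\|_{X^0}.
\end{gathered}
\end{equation}
For nonnegative sequences, induction on the partial sums shows that
\begin{equation}\label{cat}
\alpha_n\le\beta_n+\Gamma\sum_{j=1}^{n-1}\alpha_j\alpha_{n-j},\quad 4\Gamma\sum\beta_n\le1
\quad\Longrightarrow\quad\sum\alpha_n\le2\sum\beta_n .
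\end{equation}
Hence, for small $u_0$, the Koch-Tataru solution (the unique small mild solution in $X^0$) is $u=\sum_{n\ge1}u_n$, where
\begin{equation}\label{series}
u_1=e^{t\Delta}u_0,\qquad u_n=-\sum_{j=1}^{n-1}B(u_j,u_{n-j}).
\end{equation}

Let $\Cp=\{(z,\tau)\in\C^d\times\C:\Re\tau>0\}$. For $\rho\ge0$ and $0<\delta\le\frac12$ put
$$D(\rho,\delta)=\{(z,\tau)\in\Cp:\ \Re\tau\ge\delta|\tau|,\ |\Im z|\le\rho\sqrt{\Re\tau}\},\qquad H=\delta^{-d/2}e^{\rho^2/4}.$$
The set $D(\rho,\delta)$ is convex and invariant under parabolic scaling, and $H$ is the maximum of $\cH$ on it.

\subsection{The results}
Our main result is the following.

\begin{thm}\label{main}
There are $c,A>0$, depending only on $d$, with the following property. Let $\rho\ge0$, $0<\delta\le\frac12$ and
\begin{equation}\label{small}
\|u_0\|_{\bmo}\le\frac{c}{H(\log H)^A}.
\end{equation}
Then the Koch-Tataru solution extends holomorphically to a neighbourhood of $D(\rho,\delta)$, and on $D(\rho,\delta)$
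\begin{equation}\label{sup}
\sqrt{\Re\tau}\,|u(z,\tau)|\lesssim H(\log H)^A\|u_0\|_{\bmo}.
\end{equation}
Moreover, for every compact $\cK\subset D(\rho,\delta)$,
\begin{equation}\label{X0}
\sup_{(z,\tau)\in\cK}\big\|(x,t)\mapsto u(x+\sqrt t\,z,\,t\tau)\big\|_{X^0}\le C_\cK\|u_0\|_{\bmo}.
\end{equation}
\end{thm}

It contains the following quantitative space-time form of \eqref{gps}.

\begin{cor}\label{deriv}
Assume \eqref{small} with $\rho>0$. For $0<r\le\sqrt{1-\delta^2}$ and all $k,m\ge0$,
$$\|t^{m+k/2}\partial_t^m\nabla^ku\|_{X^0}\le C_{\rho,\delta}\,\frac{m!\,k!}{r^m(\rho\sqrt{1-r})^k}\,\|u_0\|_{\bmo}.$$
\end{cor}

The factor $H$ in \eqref{small} is necessary.

\begin{thm}\label{sharp}
There is $C=C(d)$ such that, whenever $H\ge C$, some real Schwartz datum with
$$\|u_0\|_{\bmo}\le C(1+\rho)^C/H$$
has a Koch-Tataru solution which does not extend holomorphically to any neighbourhood of $D(\rho,\delta)$. If $\rho=0$, the datum can be chosen so that even $t\mapsto u(0,t)$ does not extend holomorphically to $\{\Re\tau>\delta|\tau|\}$.
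\end{thm}

Let $\delta_*(\epsilon)$ be the infimum of those $\delta$ for which $t\mapsto u(x,t)$ extends holomorphically to $\{\Re\tau>\delta|\tau|\}$ for all $x$ and all real data with $\|u_0\|_{\bmo}\le\epsilon$. Let $\gamma_*(\epsilon)$ be the supremum, over the same data, of
$$\limsup_{m\to\infty}\big(\|t^m\partial_t^mu\|_{X^0}/m!\big)^{1/m}.$$

\begin{cor}\label{angle}
For small $\epsilon$,
$$\epsilon^{2/d}\lesssim\delta_*(\epsilon)\lesssim(\epsilon|\log\epsilon|^A)^{2/d},\qquad
\epsilon^{4/d}\lesssim\gamma_*(\epsilon)-1\lesssim(\epsilon|\log\epsilon|^A)^{4/d}.$$
\end{cor}

The elementary part of the proof also shows that \eqref{gps} requires no smallness.

\begin{thm}\label{large}
Let $u\in X^0$ be any mild solution, and $M=\sup_t\sqrt t\|u(t)\|_{L^\infty}$. Then for all $k,m\ge0$,
$$\|t^{m+k/2}\partial_t^m\nabla^ku\|_{X^0}\le C^{k+m+1}m!\,k!\,(1+M)^{k+2m}\|u\|_{X^0}.$$
\end{thm}

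\noindent{\bf Remarks}
\begin{itemize}
\item With $\delta=\frac12$, Theorem \ref{main} shows that for data of size $\epsilon$ the radius of spatial analyticity of $u(t)$ is at least $\big(t\,(4\log\frac1\epsilon-C\log\log\frac1\epsilon)\big)^{1/2}$.
\item We do not know whether $\delta_*(\epsilon)\sim\epsilon^{2/d}$. Our logarithms come mostly from sums over dyadic frequencies and modulations.
\end{itemize}

\section{Four results of harmonic analysis}

\subsection{The complex heat and Oseen kernels}
If $\psi$ ranges over a bounded subset of the Schwartz class, then
\begin{equation}\label{tail}
|\mathcal F^{-1}(Q\psi)(x)|\lesssim\langle x\rangle^{-d-1}.
\end{equation}
Indeed, the shell $|\xi|\sim2^{-j}$, $j\ge0$, contributes $O(2^{-j(d+1)}\langle2^{-j}x\rangle^{-d-2})$. Let $P_R(x)=c_dR(R^2+|x|^2)^{-(d+1)/2}$ be the Poisson kernel.

\begin{lem}\label{oseen}
Let $(z,\tau)\in\Cp$ and $S(s)=e^{s(z\cdot\nabla+\tau\Delta)}$. The kernel of $S(s)$ has $L^1$ norm $\cH(sz,s\tau)$. If $(z,\tau)$ lies in a compact set $\cK\subset\Cp$ and $0<s\le1$, the kernels of $S(s)$ and $\sqrt s\,S(s)Q$ are bounded by $C_\cK P_{\sqrt s}$.
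\end{lem}

\begin{proof}
The first claim is a Gaussian integral. For the second, rescale and apply \eqref{tail} to $\psi=e^{i\sqrt s\,z\cdot\xi-\tau|\xi|^2}$.
\end{proof}

\subsection{A three-wave estimate}
Fix $T\ge2$, and put $\nu=1/T$ and $L=\log(eT)$. Given a further parameter $\Lambda\ge1$, we write $a\lessapprox b$ for $a\le C(\Lambda L)^Cb$. We denote by $\widetilde U$ the space-time Fourier transform, with respect to the waves $e^{i(x\cdot\xi-t\lambda)}$, and call its support the spectrum of $U$. Set
$$\mu(\lambda,\xi)=\lambda-|\xi|^2,\qquad\omega=|\mu|+\nu\langle\xi\rangle^2,\qquad[\xi]=|\xi|+\nu,$$
$$\|U\|_Y=\|\omega^{1/2}\widetilde U\|_{L^2},\qquad\|U\|_Z=\|\omega^{1/2}[\xi]^{-1}\widetilde U\|_{L^2}.$$
The spatial parts of frequencies $p,p_j,q,q'\in\R^{1+d}$ are always called $\eta,\eta_j,\xi,\xi'$. Thus
\begin{equation}\label{res}
\mu(p+q)=\mu(p)+\mu(q)-2\eta\cdot\xi .
\end{equation}
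A \emph{block of modulation $M$} is a nonnegative function supported in $\{\omega\le M\}$ with $L^2$ norm at most $M^{-1/2}$. It has \emph{frequency $K$} if $K\le[\xi]\le2K$ on its support. Put
$$I(f,g,h)=\iint f(p)g(q)h(p+q)\,dp\,dq.$$

We measure sets with the coarea formula. Let $\varphi_1$ be affine, let $\varphi_2$ be affine plus a multiple of $|\eta|^2$, and let $\eta$ range over a ball of radius $r$. The level sets are planes or spheres, so
\begin{align}
|\{|\varphi_2|\le M_2,\ |\nabla\varphi_2|\ge b\}|&\lesssim r^{d-1}M_2/b,\label{co1}\\
|\{|\varphi_1|\le M_1,\ |\varphi_2|\le M_2,\ |\nabla\varphi_1\wedge\nabla\varphi_2|\ge b\}|&\lesssim r^{d-2}M_1M_2/b.\label{co2}
\end{align}

The next lemma is of a known type. Estimate \eqref{LW} is a Loomis-Whitney inequality, as in \cite{BHT,HK}, and \eqref{bil} is Bourgain's bilinear estimate \cite{Bo2}.

\begin{lem}\label{three}
Let $f,g,h$ be blocks of modulations $M_f,M_g,M_h$, where $f$ and $g$ have frequencies $K\le N$. Then
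\begin{equation}\label{LW}
I(f,g,h)\lesssim K^{(d-2)/2}(KN)^{-1/2}.
\end{equation}
If $N\ge CK$ with $C$ large, then also
\begin{equation}\label{bil}
I(f,g,h)\lesssim K^{(d-1)/2}\big(N\max(M_g,M_h)\big)^{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
We start with \eqref{bil}. Fix $q'$ and consider the $p\in\operatorname{supp}f$ with $q'-p\in\operatorname{supp}g$. Once $\mu(p)\in[-M_f,M_f]$ is fixed, \eqref{res} confines $\eta\cdot(\xi'-\eta)$ to an interval of length $M_g$. This function has gradient of size $N$. By \eqref{co1} the set has measure $O(M_fM_gK^{d-1}/N)$, and Cauchy-Schwarz gives $\|f*g\|_{L^2}^2\lesssim K^{d-1}/N$. This is \eqref{bil} with $M_h$. Fixing $q$ instead, and using $\eta\cdot\xi$, gives it with $M_g$.

For \eqref{LW}, by almost orthogonality we may assume that the spatial frequencies of $g$ and $h$ lie in one ball of radius $O(K)$. In such a ball, the set where $|\eta-\eta_0|^2$ belongs to an interval of length $M$ has measure $O(K^{d-2}M)$, as one sees by fixing all but two coordinates. So the argument above gives $\|f*f\|_{L^2}\lesssim K^{(d-2)/2}$, and likewise for $g$ and $h$. H\"older's inequality with exponents $4,4,2$ on the physical side yields
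$$I\lesssim K^{(d-2)/2}\max(M_f,M_g,M_h)^{-1/2}.$$
This and \eqref{bil} prove \eqref{LW}, unless
$$M_f\le c_0KN\quad\text{and}\quad M_g,M_h\le c_0K^2,$$
where $c_0$ is a small constant. Assume these inequalities. Since $M_g\ge\nu N/2$, we have $\nu\le2c_0K$. Hence $|\eta|\sim K$ and $|\xi|\sim N$ on the supports of $f$ and $g$.

Cauchy-Schwarz in $p$ and then in $q$ gives $I^2\le(M_fM_gM_h)^{-1}\sup|\cE|$, where $q\in\operatorname{supp}g$, $q'\in\operatorname{supp}h$ and
$$\cE=\{p\in\operatorname{supp}f:\ p+q\in\operatorname{supp}h,\ q'-p\in\operatorname{supp}g\}.$$
On $\cE$ we have
$$2\eta\cdot\xi=\mu(p)+\mu(q)+O(M_h),\qquad2\eta\cdot(\xi'-\eta)=\mu(p)-\mu(q')+O(M_g).$$
The wedge product of the gradients of the left sides is $4\,\xi\wedge b$, with $b=\xi'-\xi-2\eta=O(K)$. These relations also give $\eta\cdot b=-|\eta|^2+O(c_0K^2)$ and $\eta\cdot\xi=O(c_0KN)$. Therefore
$$|\eta|\,|\xi\wedge b|\ge|(\eta\cdot b)\xi-(\eta\cdot\xi)b|\gtrsim K^2N.$$
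Fixing $\mu(p)$ and using \eqref{co2}, we get $|\cE|\lesssim M_fM_gM_hK^{d-2}/(KN)$.
\end{proof}

\subsection{A four-wave estimate}
Two applications of \eqref{LW} gain only $N^{-1/2}$. The next lemma gains $N^{-1}$.

\begin{lem}\label{four}
Let $f_1,f_2,g,h$ be blocks of modulations $M_1,M_2,M_3,M_4$, where $f_1,f_2$ have frequencies $K_1,K_2\le\Lambda$ and $g$ has frequency $N$. Let $f$ be the restriction of $M_0^{-1}f_1*f_2$ to $\{\omega\le M_0,\ K\le[\eta]\le2K\}$. Then $J=I(f,g,h)$ satisfies
$$K_1K_2KN\,J\lessapprox1 .$$
\end{lem}

\begin{proof}
We may assume $K\lesssim\Lambda$ and $M_0\ge\nu$. Put $a=\min(K_1,K_2)$, so that $K_1K_2\le\Lambda a$. By \eqref{LW} and duality, $f$ is a block of modulation $M_0$ multiplied by a number $\lessapprox(K_1K_2)^{-1/2}$. Let $c_0$ be small and $C_0$ large. In each case below we assume that the earlier ones do not occur.

\emph{Case 1: $aN\le C_0\Lambda^2$.} By \eqref{LW}, $K_1K_2KNJ\lessapprox(K_1K_2KN)^{1/2}\lessapprox1$.

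From now on $N\ge C_0\Lambda$.

\emph{Case 2: $\max(M_3,M_4)\ge c_0aN$.} By \eqref{bil}, $K_1K_2KNJ\lessapprox(K_1K_2/a)^{1/2}\lessapprox1$.

For the other cases, write $p=p_1+p_2$ and $q'=p+q$. Then $J$ is $M_0^{-1}$ times an integral of $f_1(p_1)g(q)\cdot f_2(p_2)h(q')$. By Cauchy-Schwarz, the contribution $J'$ of any part of its support obeys
\begin{equation}\label{schur}
J'^2\le\frac{\sup|\cE_1|\ \sup|\cE_2|}{M_0^2M_1M_2M_3M_4}.
\end{equation}
Here $\cE_2$ is the set of $p_2$ in that part for fixed $(p_1,q)$, and $\cE_1$ is the set of $p_1$ for fixed $(p_2,q')$. By \eqref{res}:
\begin{itemize}
\item On $\cE_2$, once $\mu(p_2)$ is fixed, $\eta_1\cdot\eta_2$ and $(\eta_1+\xi)\cdot\eta_2$ lie in intervals of lengths $M_0$ and $M_4$. The wedge product of their gradients is $\eta_1\wedge\xi$.
\item On $\cE_1$ the vector $w=\xi'-\eta_2=\xi+\eta_1$ is fixed. Once $\mu(p_1)$ is fixed, $\eta_2\cdot\eta_1$ and $\eta_1\cdot(w-\eta_1)$ lie in intervals of lengths $M_0$ and $M_3$. The wedge product of their gradients is $\eta_2\wedge(\xi-\eta_1)$.
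\end{itemize}

\emph{Case 3: $\max(M_0,M_1,M_2)\ge c_0a^2$.} By symmetry, assume $\max(M_0,M_1)\ge c_0a^2$. Split the support into the parts $|\eta_1\wedge\xi|\sim Nr$, with $\nu<r\lesssim\Lambda$ dyadic, and the part $|\eta_1\wedge\xi|\lesssim N\nu$, for which we put $r=\nu$. Then
$$|\cE_2|\lessapprox M_0M_2M_4/(Nr).$$
For $r>\nu$ this is \eqref{co2}. For $r=\nu$ it follows from \eqref{co1}, applied to the second constraint, since $M_0\ge\nu$.

On $\cE_1$ we have $\eta_1\wedge w=\eta_1\wedge\xi$, so $\eta_1$ is within $O(r)$ of the line $\R w$. In the direction of this line, $\eta_1\cdot(w-\eta_1)$ has derivative $\sim N$. Thus $|\cE_1|\lesssim M_1M_3r^{d-1}/N$. We may instead fix $\mu(p)$ and use the function $\eta\cdot(\xi'-\eta)$, which replaces $M_1$ by $M_0$. Now \eqref{schur} gives $J'^2\lessapprox N^{-2}/\max(M_0,M_1)$. Summing over $r$, we obtain $J\lessapprox(aN)^{-1}$, which suffices.

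\emph{Case 4: the remaining case.} Now $\nu\le M_0\le c_0a^2$, so $|\eta_j|\sim K_j$. By \eqref{res}, $|\eta_1\cdot\eta_2|\lesssim c_0a^2$ and $|\eta\cdot\xi|\lesssim c_0aN$. Hence, for $j=1,2$,
$$|\eta|\,|\eta_j\wedge\xi|\ge|(\eta\cdot\eta_j)\xi-(\eta\cdot\xi)\eta_j|\gtrsim K_j^2N .$$
So $|\eta_j\wedge\xi|\gtrsim K_j^2N/\Lambda$. Since $K_2N\ge C_0\Lambda^2$, also $|\eta_2\wedge(\xi-\eta_1)|\gtrsim K_2^2N/\Lambda$. By \eqref{co2},
$$|\cE_2|\lessapprox\frac{M_0M_2M_4}{K_1^2N},\qquad|\cE_1|\lessapprox\frac{M_0M_1M_3}{K_2^2N},$$
and \eqref{schur} gives $J\lessapprox(K_1K_2N)^{-1}$.
\end{proof}

We now sum the blocks. Note that $|\int UV\overline W|\lesssim I(|\widetilde U|,|\widetilde V|,|\widetilde W|)$.

\begin{cor}\label{sum}
Let $U$ have spectrum in $\{|p|\lesssim\Lambda\}$. Then
$$I(|\widetilde U|,|\widetilde V|,|\widetilde W|)\lessapprox\Gamma\,\|V\|_Z\|W\|_Y$$
in each of the following situations.
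\begin{enumerate}
\item[(i)] $\langle\xi\rangle\lesssim N$ on the spectrum of $V$, and $\Gamma=N^{1/2}\|[D]^{-1/2}U\|_Y$.
\item[(ii)] For $p,q$ in the spectra of $U,V$ we have $|\xi|\sim N\ge C\Lambda$ and $\omega(q)+\omega(p+q)\gtrsim\beta N$, where $0<\beta\lesssim\Lambda$; and $\Gamma=\beta^{-1/2}\|U\|_Y$.
\item[(iii)] $|\widetilde U|\le[\eta]\,\omega^{-1}\,(|\widetilde U_1|*|\widetilde U_2|)$, where $U_1,U_2$ have spectra in $\{|p|\lesssim\Lambda\}$; and $\Gamma=\|U_1\|_Z\|U_2\|_Z$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $|\omega(p+q)-\omega(q)|\lesssim\Lambda^2\langle\xi\rangle$. So in the region $\omega(q)\ge C(T\Lambda)^2\langle\xi\rangle$ the two weights are comparable, and this region contributes $O(T^{-2}\|\widetilde U\|_{L^1}\|V\|_Z\|W\|_Y)$. Since $\omega\ge\nu$, we have $\|\widetilde U\|_{L^1}\lessapprox T^2\Gamma$ in all three situations.

In the complement, fix the dyadic size of $[\xi]$. Both $\omega(q)$ and $\omega(p+q)$ lie between $c\nu\langle\xi\rangle/\Lambda$ and $C(T\Lambda)^2\langle\xi\rangle$. Hence they take $O(\log(T\Lambda))$ dyadic values, as do the frequencies and modulations of $U,U_1,U_2$. Apply \eqref{LW}, \eqref{bil} or Lemma \ref{four}, respectively, to the resulting blocks. Finally, there are $O(\log(T\Lambda))$ dyadic sizes $[\xi]\le C\Lambda$. For the larger ones $[\xi+\eta]\sim[\xi]$, and we sum by Cauchy-Schwarz.
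\end{proof}

\subsection{Localization in space}
Fix a nonzero Schwartz function $\phi\ge0$ with $\widehat\phi$ supported in the unit ball. Given a unit vector $e$ and $\beta\ge T^{-1/2}$, let $\Theta$ be the linear map which multiplies $e$ by $\beta T$ and $e^\perp$ by $T$. Define the windows, and an average in frequency, by
$$\phi_y(x)=\phi(\Theta^{-1}x-y),\qquad\Av f(\lambda,\xi)=\int_{|\zeta|\le2}f(\lambda,\xi-\Theta^{-1}\zeta)\,d\zeta.$$
The windows are called \emph{round} if $\beta=1$. The integral $\int\phi_y^3\,dy$ is a positive constant, and
$$\widetilde{\phi_yV}(\lambda,\xi)=c\int\widehat\phi(\zeta)e^{-iy\cdot\zeta}\,\widetilde V(\lambda,\xi-\Theta^{-1}\zeta)\,d\zeta .$$
By Plancherel's theorem in $y$,
\begin{equation}\label{orth}
\int\|\phi_yV\|_Z^2\,dy\lesssim\|V\|_Z^2,\qquad\int\|\phi_yW\|_Y^2\,dy\lesssim\|W\|_Y^2,
\end{equation}
provided that on the spectra of $V$ and $W$ the shifts by $\Theta^{-1}\zeta$, $|\zeta|\lesssim1$, change $\omega$ and $[\xi]$ by bounded factors. This is always so for round windows. It is also so if $|\xi|\sim N\ge C$ and $\beta\ge1/N$, because $|\xi|^2$ then changes by $O(\nu N^2)$. In the same way, $\Av$ and multiplication by round windows are bounded for these weights.

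Let
$$\cR G(t)=\int_{-\infty}^te^{(t-s)((\nu+i)\Delta-\nu)}G(s)\,ds.$$
Its symbol is $(-i\mu+\nu\langle\xi\rangle^2)^{-1}$, of size $\omega^{-1}$. By Lemma \ref{oseen} and scaling, $\cR$ and $\cR Q$ are convolutions with integrable kernels on $\R^{1+d}$.

\begin{lem}\label{loc}
Let $G\in L^1_tL^\infty_x$. If the windows are round, or if $|\xi\cdot e|\lesssim\beta$ on the spectrum of $G$, then
$$|\widetilde{\phi_y\cR G}|\lesssim\frac1\omega\int\langle y-y'\rangle^{-d-1}\Av|\widetilde{\phi_{y'}^2G}|\,dy' .$$
For round windows the same holds for $\cR Q$, with $[\xi]/\omega$ in place of $1/\omega$.
\end{lem}

\begin{proof}
Write $G=c\int\phi_{y'}(\phi_{y'}^2G)\,dy'$. If $b$ is the symbol of the operator, we have to bound
$$\int\widehat\phi(\zeta')\,\widehat\phi(\zeta-\zeta')\,e^{-i(y-y')\cdot\zeta'}\,b(\lambda,\xi-\Theta^{-1}\zeta')\,d\zeta',\qquad|\zeta|\le2.$$
Under the second hypothesis only $|\xi\cdot e|\lesssim\beta$ occurs, because $(\beta T)^{-1}\le\beta$. So under either hypothesis the $\zeta'$-derivatives of $|\xi-\Theta^{-1}\zeta'|^2$ are $O(\nu\langle\xi\rangle)$. Hence the shifts change $\omega$ by bounded factors, and all $\zeta'$-derivatives of the symbol of $\cR$ are $O(1/\omega)$. Integration by parts gives the first claim.

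For the second there is an extra factor $\nu Q(T\xi-\zeta')$. If $|T\xi|\ge2$, all its derivatives are $O([\xi])$. Otherwise we use \eqref{tail}.
\end{proof}

\section{Proof of the main theorem}

Let $\|U\|_\cM$ be the best constant in
$$\Big|\int UV\overline W\,dx\,dt\Big|\le\|U\|_\cM\|V\|_Z\|W\|_Y,$$
taken componentwise for vector fields. With round windows and space-time derivatives, put
$$\|U\|_{\cZ^n}=\sum_{|\alpha|\le n}\sup_y\|\phi_y\partial^\alpha U\|_Z,\qquad
\|U\|_*=\|U\|_{\cZ^{2n_0}}+\sum_{|\alpha|\le n_0}\|\partial^\alpha U\|_\cM,$$
where $n_0=n_0(d)$ is a large integer. Inserting $\int\phi_y^3dy$ and using \eqref{orth}, we find
\begin{equation}\label{Mloc}
\|U\|_\cM\lesssim\sup_y\|\phi_yU\|_\cM .
\end{equation}
Each derivative of $\phi$ is the convolution of $\phi$ with a Schwartz function, so
\begin{equation}\label{sob}
\|\langle D_{t,x}\rangle^n(\phi_yU)\|_Z\le C_n\|U\|_{\cZ^n}.
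\end{equation}
Since $\int\langle p\rangle^{-2n_0}[\eta]^2\omega^{-1}dp\lesssim L$, this gives $\|U\|_{L^\infty}\lesssim L^{1/2}\|U\|_*$.

\subsection{Linear term}

\begin{prop}\label{lin}
If $F$ is smooth and supported in $|t|\le1$, then
$$\|\cR F\|_*\lesssim L^CT^{d/2}\max_{|\alpha|\le C}\sup_t\|\partial^\alpha F(t)\|_{\bmo}.$$
\end{prop}

\begin{proof}
Derivatives commute with $\cR$, so we only need to estimate the $\cZ^0$ and $\cM$ norms. Cut $F$ smoothly into dyadic pieces with $\langle p\rangle\sim\Lambda$ and $[\eta]\sim K$, where $\nu\lesssim K\lesssim\Lambda$. If the derivatives of $F$ up to order $n$ are bounded by $1$ in $\bmo$, such a piece is $O(K\Lambda^{-n})$ in $L^1_tL^\infty_x$. It therefore suffices to prove
$$\|\cR G\|_{\cZ^0}+\|\cR G\|_\cM\lessapprox T^{d/2}$$
when $G$ has spectrum in $\{|p|\le\Lambda,\ [\eta]\sim K\}$ and $\|G\|_{L^1_tL^\infty_x}\le K$.

Let $G'$ be either $G$, with round windows, or a smooth cutoff of $G$ to $|\eta\cdot e|\lesssim\beta$, with the windows of parameters $\beta,e$. We use Lemma \ref{loc}, the bound $\int_{|\lambda|\le\Lambda}\omega^{-1}d\lambda\lessapprox1$, and Minkowski's inequality in time. They give
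\begin{equation}\label{slab}
\|\phi_y\cR G'\|_Y\lessapprox\sup_{y'}\|\phi_{y'}^2G'\|_{L^1_tL^2_x}\lesssim K(\beta T^d)^{1/2}.
\end{equation}
Round windows preserve the relation $[\eta]\sim K$, so the $\cZ^0$ bound follows. Any of our windows shifts frequencies by at most $T^{-1/2}$. Thus on the spectrum of $\phi_y\cR G'$ we have $[\eta]\sim K$ if $K\ge CT^{-1/2}$, and $[\eta]\ge\nu\gtrsim K^2$ otherwise. So \eqref{slab} implies
\begin{equation}\label{slab2}
\|\phi_y\cR G'\|_Y+\|[D]^{-1/2}(\phi_y\cR G')\|_Y\lessapprox(\beta T^d)^{1/2}.
\end{equation}

We turn to $\int\cR G\,V\overline W$. Let $C_0$ be large. The part of $V$ with $|\xi|\lesssim C_0\Lambda^2$ is handled with round windows, by Corollary \ref{sum}(i), \eqref{slab2} and \eqref{orth}. Cut the rest into unit cubes in $\xi$. The cube with centre $Ne$, where $|e|=1$ and $N\ge C_0\Lambda^2$, only meets the part of $W$ with $|\xi-Ne|\lesssim\Lambda$. By Cauchy-Schwarz it is enough to treat one cube.

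Put $\beta_0=\max(C_0\Lambda^2/N,\,2T^{-1/2})$. Split $G$ smoothly into $O(\log(T\Lambda))$ pieces $G_\beta$, $\beta=2^j\beta_0$, $j\ge0$. On the spectrum of $G_\beta$ we require $|\eta\cdot e|\le2\beta$, and also $|\eta\cdot e|\ge\beta/2$ if $j\ge1$. With the windows of parameters $\beta,e$, we claim that
\begin{equation}\label{claim}
\Big|\int(\phi_y\cR G_\beta)(\phi_yV)\overline{(\phi_yW)}\Big|\lessapprox T^{d/2}\|\phi_yV\|_Z\|\phi_yW\|_Y .
\end{equation}
In view of \eqref{slab2}, we need Corollary \ref{sum} with the factor $\beta^{-1/2}$.
\begin{itemize}
\item If $\beta>\beta_0$, then $|\eta\cdot e|\ge\beta/4$ after localization. By \eqref{res}, $\mu(p+q)-\mu(q)=-2N\eta\cdot e+O(\Lambda^2)$ has size $\beta N$, so (ii) applies.
\item If $\beta=\beta_0=2T^{-1/2}$, then $N\ge T^{1/2}$ and $\omega(q)\gtrsim\nu N^2\gtrsim\beta N$. Again (ii) applies.
\item If $\beta=\beta_0=C_0\Lambda^2/N$, then $N^{1/2}\lessapprox\beta^{-1/2}$ and we use (i).
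\end{itemize}
This proves \eqref{claim}. Since $\beta\ge1/N$, we may integrate it in $y$ by \eqref{orth}. We then sum over $\beta$.
\end{proof}

\subsection{Nonlinear term: the main estimate}
Fix $\vartheta\in C_c^\infty(\R)$ with $\vartheta(s)=e^s$ for $|s|\le1$, and set
$$\cB(v,w)=-(\nu+i)\,\cR Q\big(\vartheta(\nu t)\,v\otimes w\big).$$

\begin{prop}\label{nonlin}
If $n_0$ is large enough, then $\|\cB(v,w)\|_*\lesssim L^C\|v\|_*\|w\|_*$ for all $v,w$ which are bounded together with their derivatives.
\end{prop}

\begin{proof}
Multiplication by $\vartheta(\nu t)$ is bounded on $Z$, since $\omega(\lambda+\nu s,\xi)\le(1+|s|)\omega(\lambda,\xi)$. Put $U_1=\vartheta(\nu t)\phi_{y'}v$ and $U_2=\phi_{y'}w$, with round windows. Lemma \ref{loc} gives
\begin{equation}\label{pt}
|\widetilde{\phi_y\cB(v,w)}|\lesssim\frac{[\eta]}\omega\int\langle y-y'\rangle^{-d-1}\Av|\widetilde{U_1\otimes U_2}|\,dy'.
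\end{equation}
Hence $\|\cB(v,w)\|_{\cZ^0}\lesssim\sup_{y'}\|\omega^{-1/2}\widetilde{U_1\otimes U_2}\|_{L^2}$. By duality with $Y$,
\begin{equation}\label{n1}
\|\cB(v,w)\|_{\cZ^0}\lesssim\min\big(\|v\|_\cM\|w\|_{\cZ^0},\ \|v\|_{\cZ^0}\|w\|_\cM\big).
\end{equation}
Next, bound the last factor in \eqref{pt} by $(\Av|\widetilde U_1|)*|\widetilde U_2|$. Decompose both functions dyadically in $\langle p\rangle$, and apply Corollary \ref{sum}(iii) with $\Lambda$ the larger of the two sizes. By \eqref{sob}, the powers of $\Lambda$ can be summed if $n_0$ is large. With \eqref{Mloc} we obtain
\begin{equation}\label{n2}
\|\cB(v,w)\|_\cM\lesssim L^C\|v\|_{\cZ^{n_0}}\|w\|_{\cZ^{n_0}}.
\end{equation}
Both estimates hold also with a derivative of $\vartheta$ in place of $\vartheta$. Now use the Leibniz rule. For $|\alpha|\le2n_0$, one of $v,w$ carries at most $n_0$ derivatives in each term of $\partial^\alpha\cB(v,w)$, so \eqref{n1} bounds the $\cZ^0$ norm. For $|\alpha|\le n_0$, \eqref{n2} bounds the $\cM$ norm.
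\end{proof}

\subsection{The holomorphic extension}\label{ext}
Each term $u_n$ of \eqref{series} extends holomorphically to all of $\Cp$, and is bounded when $(\Im z,\tau)$ stays in a compact set. Moreover, for $(z_0,\tau_0),(z,\tau)\in\Cp$, the functions $w_n(s)=u_n(\cdot+z_0+sz,\tau_0+s\tau)$ satisfy
\begin{equation}\label{duh}
w_n(s)=S(s)w_n(0)-\tau\sum_{j=1}^{n-1}\int_0^sS(s-s')Q(w_j\otimes w_{n-j})(s')\,ds',
\end{equation}
with $S$ as in Lemma \ref{oseen}. Indeed, \eqref{duh} holds for real parameters. Take $z_0=0$, $s=1$ and $\tau_0>0$ arbitrarily small. By induction on $n$ and Lemma \ref{oseen}, the right side then defines the extension. The general case of \eqref{duh} follows by analytic continuation. It remains to sum the series.

\begin{prop}\label{conv}
Let $(z,\tau)\in\Cp$, $\cH=\cH(z,\tau)$, $\ell=\log(e\cH)$ and $\epsilon=\|u_0\|_{\bmo}$. There are $c,A>0$, depending only on $d$, such that $\epsilon\cH\ell^A\le c$ implies
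$$\sqrt{\Re\tau}\,\sum_n|u_n(z,\tau)|\lesssim\epsilon\cH\ell^A .$$
\end{prop}

\begin{proof}
By scaling, translation and complex conjugation, we may assume $\Re\tau=\sigma:=10\ell$, $z=iy$ and $\Im\tau\ge0$. Then $|y|^2\le4\sigma\ell\le\sigma^2$. Put $T=2+\Im\tau$, $\nu=1/T$ and $t_0=\sigma-3-\nu\Im\tau\in[\sigma-4,\sigma-3]$. Let $E=L^\infty\cap\bmo$. By \eqref{kt} and \eqref{cat}, $\sum\|u_n(1)\|_E\lesssim\epsilon$. We move from $(0,1)$ to $(iy,\tau)$ in three steps.

\emph{Step 1: complex space.} Let $b=y/(t_0-1)$, so that $|b|\lesssim1$. Apply \eqref{duh} from $(0,1)$ in the direction $(ib,1)$, for $0\le s\le t_0-1$. By Lemma \ref{oseen} and the semigroup property,
$$\|S(s)\|_{E\to E}\le e^{s|b|^2/4},\qquad\|S(s)Q\|_{L^\infty\to E}\lesssim(1+s^{-1/2})e^{s|b|^2/4}.$$
Also $(t_0-1)|b|^2\le|y|^2/\sigma+C$. So \eqref{cat} applies to $\alpha_n=\sup_se^{-s|b|^2/4}\|w_n(s)\|_E$ with $\Gamma=C\sigma e^{|y|^2/4\sigma}$, and gives
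$$\sum_n\|u_n(\cdot+iy,t_0)\|_E\lesssim\epsilon':=\epsilon\,e^{|y|^2/4\sigma}.$$

\emph{Step 2: smoothing.} Apply \eqref{duh} from $(iy,t_0)$, for $0\le s\le1$, in all directions $(z',\tau')$ with $|z'|\le1$ and $|\tau'-3|\le2$. Lemma \ref{oseen} and \eqref{cat} give
$$\sum_n\sup_{s,z',\tau'}\|u_n(\cdot+iy+sz',t_0+s\tau')\|_E\lesssim\epsilon'.$$
From now on let $w_n(x,t)=u_n(x+iy,\,t_0+3+(\nu+i)t)$ for $t\ge-1$. By Cauchy's formula, for every $\alpha$,
\begin{equation}\label{start}
\sum_n\sup_{|t|\le1}\|\partial^\alpha w_n(t)\|_E\le C_\alpha\epsilon'.
\end{equation}

\emph{Step 3: complex time.} We have
$$\partial_tw_n=(\nu+i)\Big(\Delta w_n-\sum_jQ(w_j\otimes w_{n-j})\Big).$$
Let $\chi(t)$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge0$. Define
$$F_n=e^{-\nu t}\big(\chi'+(\chi-\chi^2)(\partial_t-(\nu+i)\Delta)\big)w_n,\qquad v_n=\cR F_n+\sum_{j=1}^{n-1}\cB(v_j,v_{n-j}).$$
Each $v_n$ is bounded together with its derivatives. By induction, $v_n=\chi e^{-\nu t}w_n$ for $t\le T$, since both sides vanish for $t\le-1$ and solve the same linear equation. Propositions \ref{lin} and \ref{nonlin}, with \eqref{start} and \eqref{cat}, give
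$$\sum_n\|v_n\|_*\lesssim L^CT^{d/2}\epsilon'\qquad\text{provided that }L^{2C}T^{d/2}\epsilon'\le c.$$
Now $T\lesssim\ell\,|\tau|/\Re\tau$, so $T^{d/2}\epsilon'\lesssim\ell^{d/2}\cH\epsilon$ and $L\lesssim\ell$. All the smallness conditions therefore hold if $A$ is large. Finally $|u_n(iy,\tau)|=|w_n(0,\Im\tau)|\lesssim L^{1/2}\|v_n\|_*$.
\end{proof}

Assume \eqref{small}. Since $u_n$ is homogeneous of degree $n$ in $u_0$, Proposition \ref{conv} applied to $2u_0$ gives $\sqrt{\Re\tau}\,|u_n|\lesssim2^{-n}$ on the open set $\{\cH<2H\}$. So $\sum u_n$ is holomorphic there, depends holomorphically on $u_0$, and satisfies \eqref{sup}.

\subsection{The Carleson norm: end of the proof of Theorem \ref{main}}\label{carl}
Fix $x_0$ and put $\|f\|_R^2=\int|f|^2P_R(x-x_0)\,dx$. For $0<s\le1\le R$ we have $P_{\sqrt s}*P_R=P_{R+\sqrt s}\lesssim P_R$. Jensen's inequality then gives $\|P_{\sqrt s}*|f|\,\|_R\lesssim\|f\|_R$.

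Let $(z,\tau)\in\cK$. The segment from $(0,\frac12\Re\tau)$ to $(z,\tau)$ lies in $D(\rho,\delta)$, and $|u|\le C_\cK$ on its real translates by \eqref{small} and \eqref{sup}. Sum \eqref{duh} over $n$ along this segment, and put $w=\sum w_n$. Lemma \ref{oseen} gives
$$\|w(s)\|_R\le C_\cK\|w(0)\|_R+C_\cK\int_0^s(s-s')^{-1/2}\|w(s')\|_R\,ds'.$$
By the singular Gronwall inequality, $\|w(1)\|_R\le C_\cK\|w(0)\|_R$ for $R\ge1$. Applied to the rescaled solutions, this becomes
\begin{equation}\label{dom}
\|u(\cdot+\sqrt t\,z,t\tau)\|_R\le C_\cK\|u(\cdot,\tfrac12t\Re\tau)\|_R,\qquad0<t\le R^2.
\end{equation}
Square and integrate over $0<t<R^2$. The left side controls the Carleson integral on $B(x_0,R)$. The right side is at most $C_\cK\|u\|_{N_C}^2$, as one sees by covering $\R^d$ with balls of radius comparable to $R$. The $L^\infty$ part of \eqref{X0} follows from the same argument with $L^\infty$ in place of $\|\cdot\|_R$. Since $\|u\|_{X^0}\lesssim\|u_0\|_{\bmo}$, the theorem is proved. \qed

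\subsection{Proofs of the corollaries and of Theorem \ref{large}}

\begin{proof}[Proof of Corollary \ref{deriv}]
Let $e\in\R^d$ be a unit vector. The points $(\zeta e,\tau)$ with $|\tau-1|\le r$ and $|\zeta|\le\rho\sqrt{1-r}$ lie in a compact subset of $D(\rho,\delta)$ which depends only on $\rho$ and $\delta$. Cauchy's formula and \eqref{X0} give the bound for $(e\cdot\nabla)^k$. It passes to mixed derivatives by Banach's theorem \cite{Ba}: a symmetric multilinear map on a Euclidean space has the same norm as its restriction to the diagonal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{angle}]
The upper bounds follow from Theorem \ref{main} and Corollary \ref{deriv} with $\rho=1$, $\delta=C(\epsilon|\log\epsilon|^A)^{2/d}$ and $r=\sqrt{1-\delta^2}$. For the lower bounds take the datum of Theorem \ref{sharp} with $\rho=0$ and $\delta=c\epsilon^{2/d}$. It shows that $\delta_*(\epsilon)\ge\delta$. If we had $\gamma_*(\epsilon)\le(1-\delta^2)^{-1/2}$, the Taylor series of $u(0,\cdot)$ would converge in all the discs $|\tau-t|<t\sqrt{1-\delta^2}$. They would define an extension to their union $\{\Re\tau>\delta|\tau|\}$, which is impossible.
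\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
Let $\kappa=c(1+M)^{-2}$ and $t>0$. Restart the equation at time $(1-3\kappa)t$, and rescale so that $\kappa t$ becomes $1$. The new datum is $O(\sqrt c)$ in $L^\infty$. Expand the bounded mild solution with this datum, which is unique, as in \eqref{series}. Step 2 above, with $L^\infty$ in place of $E$, shows that it is holomorphic and $O(1)$ along the segments used there. The argument of Section \ref{carl} applies to these segments with absolute constants. It gives $\|u(x+\sqrt t\,z,t\tau)\|_{X^0}\lesssim\|u\|_{X^0}$ for $|z|\le\sqrt\kappa$ and $|\tau-1|\le2\kappa$. We conclude by Cauchy's formula.
\end{proof}

\section{Optimality: proof of Theorem \ref{sharp}}

Let $e_1,\dots,e_d$ be the standard basis, and let $h_0>0$ be a small constant. Put
\begin{gather*}
\varrho=1+\rho/2,\qquad h=h_0/\varrho,\qquad\theta=\arccos\delta,\\
y=-\rho\varrho\,e_d,\qquad\tau_1=\varrho^2(1+i\tan\theta),\qquad\tau_0=\tau_1+1 .
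\end{gather*}
With $\Sigma=\{|\arg\tau|<\theta\}$ we have $\{iy\}\times(\tau_1+\Sigma)\subset D(\rho,\delta)$.

For a holomorphic family of data $\sum_{n\ge1}\zeta^na_n$, the Taylor coefficients in $\zeta$ of the Koch-Tataru solution are
\begin{equation}\label{coef}
U_n=e^{t\Delta}a_n-\sum_{j=1}^{n-1}B(U_j,U_{n-j}).
\end{equation}
They extend holomorphically to $\Cp$, as in Section \ref{ext}. We first make them grow quickly at $(iy,\tau_0)$ with complex data.

\subsection{A series with finite radius of convergence}
Let $\mathbb D\subset\C^d$ be the closed polydisc with centre $e_d$ and a small radius $r_0$. The dot product is bilinear. For $\eta_1,\dots,\eta_n\in\mathbb D$ put $\xi=\sum\eta_j$ and $\lambda=\sum\eta_j\cdot\eta_j$. Then
$$\xi\cdot\xi=n^2(1+O(r_0)),\qquad\xi\cdot\xi-\lambda=n(n-1)(1+O(r_0)).$$
Define holomorphic functions $\Phi_n$ on $\mathbb D^n$ by $\Phi_1(\eta)=\eta^de_1-\eta^1e_d$ and
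$$\Phi_n=\frac{-i}{\xi\cdot\xi-\lambda}\Big(I-\frac{\xi\otimes\xi}{\xi\cdot\xi}\Big)\sum_{j=1}^{n-1}\big(\xi\cdot\Phi_j(\eta_1,\dots,\eta_j)\big)\,\Phi_{n-j}(\eta_{j+1},\dots,\eta_n).$$
Applying \eqref{cat} to $c^n\sup|\Phi_n|$, we get $|\Phi_n|\le C^n$.

Take $h_0\le r_0/12$ and $\varphi\in C_c^\infty(B(0,1))$ with integral $1$. For complex $s$ with $|s|\le2$, define the functional
$$\mathcal G_s\Psi=\sum_\pm\int\varphi(\kappa)\,(\partial_{\eta^1}\Psi)\big((1\pm h)e_d+sh\kappa\big)\,d\kappa .$$
Let $V^s_n(z,\tau)$ be the result of applying $\mathcal G_s$ in each variable $\eta_j$ to $\Phi_ne^{i\xi\cdot z-\lambda\tau}$. By construction,
\begin{equation}\label{hier}
(\partial_\tau-\Delta)V^s_n+\nabla\Pi^s_n=-\sum_{j=1}^{n-1}(V^s_j\cdot\nabla)V^s_{n-j},\qquad\nabla\cdot V^s_n=0,
\end{equation}
with $\Pi_n^s$ given by a formula of the same kind. The vector $V_n^s(0,0)$ is holomorphic in $s$. By Cauchy's estimates it is bounded by $C_0^n$ for some $C_0=C_0(d)$.

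\begin{lem}\label{div}
There is $s\in[\frac12,1]$ such that $\limsup_n|V_n^s(0,0)|^{1/n}\gtrsim h^C$.
\end{lem}

\begin{proof}
First take $s=0$. For $\alpha\in\mathbb N_0^2$ put
$$a_\alpha=\alpha_1(1+h)+\alpha_2(1-h),\qquad\lambda_\alpha=\alpha_1(1+h)^2+\alpha_2(1-h)^2.$$
Then $V_n^0$ and $\Pi_n^0$ are sums, over $|\alpha|=n$, of polynomials in $x_1$ multiplied by $e^{ia_\alpha x_d-\lambda_\alpha\tau}$. For $n\ge2$ we have $a_\alpha^2>\lambda_\alpha>0$, so $\Delta$ and $\partial_\tau-\Delta$ are injective on such sums. Hence \eqref{hier} determines $V_n^0$ in this class.

We look for it in the form $V_n^0=x_1\psi_n'e_1-\psi_ne_d$. Here $\psi_n$ and the pressure depend only on $(x_d,\tau)$, and the prime is $\partial_{x_d}$. The field $V_1^0$ has this form, with $\psi_1=\sum_{|\alpha|=1}e^{ia_\alpha x_d-\lambda_\alpha\tau}$. The last component of \eqref{hier} defines the pressure. The first becomes the Proudman-Johnson hierarchy
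$$\partial_\tau\psi_n'-\psi_n'''=\sum_j(\psi_j\psi_{n-j}''-\psi_j'\psi_{n-j}').$$
It is solved by $\psi_n=i^{n-1}\sum_{|\alpha|=n}\gamma_\alpha e^{ia_\alpha x_d-\lambda_\alpha\tau}$, where $\gamma_\alpha=1$ for $|\alpha|=1$ and
$$2a_\alpha(a_\alpha^2-\lambda_\alpha)\,\gamma_\alpha=\sum_{\substack{\alpha'+\alpha''=\alpha\\ \alpha',\alpha''\ne0}}(a_{\alpha'}-a_{\alpha''})^2\,\gamma_{\alpha'}\gamma_{\alpha''}.$$
All the $\gamma_\alpha$ are nonnegative, so $\Gamma_n:=|V_n^0(0,0)|=\sum_{|\alpha|=n}\gamma_\alpha$. We have $\Gamma_1=2$ and $\Gamma_2\gtrsim h^2$. If $n\ge3$ and $|\alpha'|\le n/3$, then $a_{\alpha''}-a_{\alpha'}\ge n/4$. Thus
$$\Gamma_n\ge\frac cn\sum_{1\le j\le n/3}\Gamma_j\Gamma_{n-j},$$
and induction gives $\Gamma_n\ge(ch^2)^{n-1}$, with a smaller $c$.

The functions $\frac1n\log(|V_n^s(0,0)|/C_0^n)$ are subharmonic and nonpositive for $|s|\le2$. Let $m_0$ be the harmonic measure at $0$ of $\{|s|<2\}\setminus[\frac12,1]$, restricted to the slit. Its mass is a positive absolute constant. By Fatou's lemma,
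$$\log(ch^2/C_0)\le\int\limsup_n\frac1n\log\frac{|V_n^s(0,0)|}{C_0^n}\,dm_0(s).$$
The lemma follows.
\end{proof}

\subsection{Focusing complex data}
Fix this $s$ and write $V_n=V_n^s$. Integration by parts gives $\mathcal G_s\Psi=\int_{\R^d}g\Psi\,d\eta$, where $g$ is supported in $|\eta-e_d|\le2h$ and $|\partial^\alpha g|\le C_\alpha h^{-d-1-|\alpha|}$. Represent $\Phi_n$ by Cauchy's formula on the distinguished boundary of $\mathbb D^n$. Then $V_n(x-iy,-\tau_0)$ is the integral of $\prod_{j=1}^nb(\kappa_j,x)$ against a measure of total variation at most $C^n$, where
$$b(\kappa,x)=\int\frac{g(\eta)\,e^{i\eta\cdot x+\eta\cdot y+\tau_0|\eta|^2}}{(\kappa^1-\eta^1)\cdots(\kappa^d-\eta^d)}\,d\eta .$$
We have
$$\eta\cdot y+\Re\tau_0\,|\eta|^2=-\rho^2/4+|\varrho(\eta-e_d)+e_d|^2+|\eta|^2.$$
Since $\varrho h=h_0$, it follows that $b=e^{-\rho^2/4}e^{-i(\Im\tau_0)\Delta}b_0$, where $\widehat b_0$ is a bump of width $h$ and height $O(h^{-d-1})$. So $\|b_0\|_{L^1}\lesssim h^{-d-1}$, and the dispersive estimate for the Schr\"odinger group gives
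$$|b|\lesssim e^{-\rho^2/4}(\varrho^2/\delta)^{-d/2}h^{-d-1}\lesssim\varrho/H .$$
Consequently, for a small constant $c$, the divergence free fields
$$f_n=(cH/\varrho)^n\,V_n(\cdot-iy,-\tau_0)$$
satisfy $\|f_n\|_{L^\infty}\le2^{-n}$. Their spectra lie in $|\xi-ne_d|\le n/2$. The functions $b(\kappa,\cdot)$ form a bounded set in the Schwartz class. So, by the Leibniz rule, each Schwartz seminorm of $f_n$ is at most $2^{-n}$ times a polynomial in $n$.

By \eqref{hier}, the coefficients \eqref{coef} of the family $\sum\zeta^nf_n$ are $U_n(z,\tau)=(cH/\varrho)^nV_n(z-iy,\tau-\tau_0)$. Lemma \ref{div} now gives
\begin{equation}\label{lower}
\limsup_n|U_n(iy,\tau_0)|^{1/n}\gtrsim H\varrho^{-C_1},\qquad C_1=C_1(d).
\end{equation}

\subsection{Real data}
We use the following case of the cross theorem \cite{Si,Za}; see also \cite{JP}. It requires no boundedness assumption.

\begin{thm}\label{cross}
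For $j=1,2$, let $\Omega_j\subsetneq\C$ be a simply connected domain and $I_j\subset\Omega_j$ a nondegenerate compact segment. Let $\varpi_j$ be the continuous function on $\Omega_j$ which vanishes on $I_j$, is harmonic off $I_j$, and tends to $1$ at the boundary. Let $F$ be defined on $(\Omega_1\times I_2)\cup(I_1\times\Omega_2)$, with $F(\cdot,\zeta)$ holomorphic for each $\zeta\in I_2$ and $F(\tau,\cdot)$ holomorphic for each $\tau\in I_1$. Then $F$ extends holomorphically to $\{\varpi_1(\tau)+\varpi_2(\zeta)<1\}$.
\end{thm}

For $|\upsilon|=1$ and small complex $\zeta$, let $u^\zeta$ be the Koch-Tataru solution with the Schwartz datum
$$a^\zeta=\sum_{n\ge1}\zeta^n\big(\upsilon^nf_n+\overline{\upsilon^nf_n}\big).$$
This datum is real for real $\zeta$. The location of the spectra gives $\|e^{t\Delta}a^\zeta\|_{\bmo}\lesssim e^{-ct}|\zeta|$ for $t\ge0$. Put $\epsilon=C_2\varrho^{C_1+1}/H$, where the large constant $C_2$ is chosen below. Suppose that for every $\upsilon$ and every $\zeta\in[-\epsilon,\epsilon]$ the extension excluded in Theorem \ref{sharp} exists. We derive a contradiction for large $H$.

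Let $\ell=\log H$. By \eqref{kt},
$$\|u^\zeta(\ell)\|_{\bmo}\lesssim H^{-c}|\zeta|+|\zeta|^2\lesssim H^{-1-c_1}\qquad\text{for }|\zeta|\le H^{-1+2c_1},$$
if $c_1>0$ is small. The function $u^\zeta(\ell+\cdot)$ is small in $X^0$, so it is the Koch-Tataru solution with this datum. By Theorem \ref{main}, $u^\zeta$ is holomorphic near $(0,\ell)+D(\rho,\delta)$, jointly with $\zeta$, for $|\zeta|<H^{-1+2c_1}$. Thus $F(\tau,\zeta)=u^\zeta(iy,\tau)$ is defined in two ways:
\begin{itemize}
\item for $\tau\in\tau_1+\Sigma$ and $\zeta\in[-\epsilon,\epsilon]$, by assumption;
\item for $\tau\in\tau_1+\ell+\Sigma$ and $|\zeta|<H^{-1+2c_1}$.
\end{itemize}
The definitions agree on the overlap, because they continue the same real solution over convex sets.

Take $\Omega_1=\tau_1+\Sigma$. The function $((\tau-\tau_1)/\ell)^{\pi/2\theta}$ maps it onto the right half-plane. Let $I_1\subset\tau_1+(\ell,\infty)$ be the preimage of $[2,3]$. By Hopf's lemma in the half-plane,
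$$1-\varpi_1(\tau_0)\gtrsim\ell^{-\pi/2\theta}.$$
Take $I_2=[-\epsilon,\epsilon]$ and the ellipse $\Omega_2=\{\epsilon\cosh w:|\Re w|<c_1\ell\}$, for which $\varpi_2=|\Re w|/(c_1\ell)$. Since $\varrho^2\lesssim\ell$, this ellipse lies in $|\zeta|<H^{-1+2c_1}$ when $H$ is large.

By Theorem \ref{cross}, $F$ is holomorphic near $\Omega_1\times\{0\}$, and $F(\tau_0,\cdot)$ is holomorphic in the disc of radius
$$\epsilon\sinh\big(c_1\ell(1-\varpi_1(\tau_0))\big)\gtrsim\epsilon\,\ell^{1-\pi/2\theta}\gtrsim\epsilon/\varrho .$$
The last step uses $\ell\lesssim\varrho^2\log(1/\delta)$ and $\frac\pi{2\theta}-1\le\min(\frac12,C\delta)$. By analytic continuation, the Taylor coefficients of $F$ in $\zeta$ are the coefficients $U_n^\upsilon(iy,\tau)$ given by \eqref{coef} for the family $a^\zeta$. Therefore
\begin{equation}\label{upper}
\limsup_n|U_n^\upsilon(iy,\tau_0)|^{1/n}\lesssim\varrho/\epsilon\qquad\text{whenever }|\upsilon|=1.
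\end{equation}

Finally, let $R_n(w)$ be the value at $(iy,\tau_0)$ of the $n$-th coefficient for the family $\sum\zeta^n(f_n+w^n\overline{f_n})$. It is a polynomial in $w$, with
$$R_n(0)=U_n(iy,\tau_0),\qquad\upsilon^nR_n(\bar\upsilon^2)=U_n^\upsilon(iy,\tau_0).$$
Theorem \ref{main} and Cauchy's estimates in $\zeta$ give $|R_n|\le C_H^n$ on the unit circle. Since $\log|R_n|$ is subharmonic, Fatou's lemma and \eqref{upper} yield
$$\limsup_n|U_n(iy,\tau_0)|^{1/n}\lesssim\varrho/\epsilon=C_2^{-1}H\varrho^{-C_1}.$$
The implied constant does not depend on $C_2$. For large $C_2$ this contradicts \eqref{lower}, and Theorem \ref{sharp} is proved. \qed

\end{document}
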